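\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Ndb}{{\mathbb N}}
\newcommand{\Cdb}{{\mathbb C}}
\newcommand{\Ddb}{{\mathbb D}}

\begin{document}
\title[Gleason parts and analytic structure]{On Gleason parts and analytic structure for noncommutative function algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a unital operator algebra. We determine exactly when Wermer's embedding theorem holds for the completely contractive Hilbert space representations of $A$. These representations fall into Gleason parts, defined by means of Harris' hyperbolic metric. We prove that every part is, holomorphically and isometrically, a bounded symmetric domain if and only if $A$ satisfies the analogue of Parrott's matrix completion theorem. The domain is then the open unit ball of a corner of a von Neumann algebra. The condition holds for all logmodular and all semi-Dirichlet algebras, in particular for $H^\infty(\Ddb)$, finite maximal subdiagonal algebras and tensor algebras, and for these we give a formula for the embedding. For algebras which approximate in modulus the condition is equivalent to uniqueness of representing measures, and so we obtain a converse to the theorems of Wermer and Hoffman. We also show that Gleason and Harnack equivalence agree for $D$-characters, which answers a question of Blecher and Labuschagne.
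\end{abstract}

\maketitle

\section{Introduction}

Throughout, $A$ is an {\em operator algebra}, by which we mean a norm closed subalgebra of a unital $C^*$-algebra $B$ containing the identity of $B$. A {\em representation} of $A$ is always a unital completely contractive homomorphism $\Phi : A \to B(H)$, and a {\em representing measure} for $\Phi$ is a completely positive extension $B \to B(H)$. Representing measures exist by Arveson's extension theorem \cite{Arv2}. If $B$ is commutative and $H = \Cdb$ these are the characters and representing measures of the theory of function algebras.

We begin by recalling the classical situation, for which see \cite{Gam}. Gleason \cite{Gl} divided the characters of a function algebra into parts, in the expectation that the parts would be the natural carriers of analytic structure. Wermer \cite{We} confirmed this for Dirichlet algebras: each part is a point or an analytic disk. Hoffman \cite{Ho} extended this {\em embedding theorem} to logmodular algebras, and Lumer \cite{Lu} to characters with a unique representing measure. In general, however, parts need have no analytic structure at all \cite{Ga}.

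Blecher and Labuschagne \cite{BL} began a noncommutative theory of Gleason parts. They observed that Gleason's relation $\| \Phi - \Psi \| < 2$ is not transitive for $B(H)$-valued representations. They therefore worked with {\em $D$-characters}, the contractive homomorphisms of $A$ onto a unital $C^*$-subalgebra $D \subset A$ which fix $D$. For these they showed that Gleason's relation amounts to a bound on the hyperbolic distance $\rho(\Phi(a),\Psi(a))$ for $\| a \| < 1$. As an application they produced a Wermer embedding function in an antisymmetric subdiagonal algebra.

Their hyperbolic condition makes sense for any two representations on the same Hilbert space, and we take its matricial form as our definition. Set
\begin{equation} \label{dist}
d(\Phi,\Psi) = \sup \{ \rho(\Phi_n(a),\Psi_n(a)) : n \in \Ndb, \ a \in M_n(A), \ \| a \| < 1 \} .
\end{equation}
This is a metric with values in $[0,\infty]$. The {\em Gleason part} of $\Phi$ is the set of $\Psi$ with $d(\Phi,\Psi) < \infty$. Gleason's question may now be asked of all representations of all operator algebras: when are the parts analytic objects, with $d$ as their natural metric, and what do they look like?

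Our main result, Theorem \ref{main}, says that the answer is governed by a matrix completion problem. We say that $A$ has the {\em Parrott property} if any two $2 \times 2$ upper triangular representations which overlap in a diagonal entry can be completed to a $3 \times 3$ upper triangular representation. If this holds then {\em every Gleason part is, holomorphically and isometrically, the open unit ball of a $W^*$-TRO}. Here a TRO is a closed space $Z$ of operators with $ZZ^*Z \subset Z$, and a $W^*$-TRO is a weak* closed one, or equivalently a corner $pMq$ of a von Neumann algebra. These balls are bounded symmetric domains. If the Parrott property fails, then some two points of some part are not joined by any analytic disk realizing their distance.

The Parrott property is easy to check. It holds for the logmodular algebras of \cite{BLI} and the semi-Dirichlet algebras of Davidson and Katsoulis \cite{DK}, and it passes to adjoints and free products. No diagonal, trace or weak* continuity is needed, so that the theorem applies for example to the singular representations of $H^\infty(\Ddb)$. For algebras which approximate in modulus, the Parrott property holds exactly when all representations have unique representing measures. Thus the classical hypothesis becomes necessary as well as sufficient, once operator valued characters are admitted.

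Besides \cite{BL}, the closest earlier work concerns algebras whose representations are known explicitly. The representations of the disk algebra are the contractions, and our parts are then the Shmulyan parts studied in \cite{KSS,Su}. Similarly, Muhly and Solel \cite{MS} parametrize the representations of a tensor algebra by closed balls of intertwiners. For the coarser relation of Harnack equivalence see Suciu and Valusescu \cite{SV} and Popescu \cite{Po}. In our setting there are no generators to serve as coordinates, and the main task is to construct coordinates. We borrow several techniques for this. Measuring hyperbolic distance by $2 \times 2$ triangular matrices appears in \cite{Ag2,BV}. One-step extension comes from Parrott's proof of the lifting theorem \cite{Pa}. Maximal dilations are produced as in \cite{Ag,DM}, and we use the automatic analyticity of noncommutative functions \cite{KVV}. The last step is a theorem of Neal and Russo \cite{NR}.

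Section \ref{gp} contains the facts valid for all operator algebras. There we check that our parts agree with those of \cite{BL} on $D$-characters, and answer the open question in \cite[Section 5]{BL}. Section \ref{par} relates the Parrott property to representing measures. In Section \ref{rad}, the heart of the paper, we select a canonical analytic disk through two given points, or through a point in a given direction. Section \ref{emb} assembles these disks into the embedding. Finally, in Section \ref{app} we compute the embedding for logmodular and semi-Dirichlet algebras.

We now fix some notation. A subspace is {\em coinvariant} if its orthogonal complement is invariant. The restriction of a representation to an invariant subspace, and its compression to a coinvariant one, are again representations. We write $\Phi^{(k)}$ for the direct sum of $k$ copies of $\Phi$, and $[X]$ for the closed span of $X$. For a strict contraction $x$, Harris' M\"obius map is
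$$T_x(y) = (1-xx^*)^{-\frac12}(x+y)(1+x^*y)^{-1}(1-x^*x)^{\frac12},$$
and $\rho(x,y) = \tanh^{-1} \| T_{-x}(y) \|$. These maps act transitively on the open unit ball of any TRO, and $\rho$ is the Carath\'eodory distance of that ball. The Carath\'eodory distance is not increased by holomorphic maps, and in the unit ball of any Banach space the distance from $0$ to $x$ is $\tanh^{-1} \| x \|$. See \cite{Ha1,Ha2}.

For a finite Blaschke product $u$ let $K_u = H^2 \ominus uH^2$, and let $S_u$ be the compression to $K_u$ of the shift $S$. Note that $K_{uu'} = K_u \oplus uK_{u'}$. For $0 \leq w < 1$ put
$$b_w = \frac{z-w}{1-wz}, \qquad e_w = \frac{\sqrt{1-w^2}}{1-wz}, \qquad f_w = z e_w, \qquad F_w = K_{zb_w}, \qquad N_w = S_{zb_w} .$$
Then $K_{b_w} = \Cdb e_w$, and both $\{ e_w, b_w \}$ and $\{ f_w, 1 \}$ are orthonormal bases of $F_w$. We have $N_w = f_w e_w^*$, where $e^*$ denotes the functional $\langle \cdot , e \rangle$, and $\langle f_w, e_w \rangle = w$. If $g$ is holomorphic near $\{ 0,w \}$ then
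$$g(N_w) = g(0) \otimes 1 + g[w] \otimes N_w ,$$
where $g[w] = (g(w)-g(0))/w$ for $w > 0$, and $g[0] = g'(0)$.

\begin{lemma} \label{pick}
Suppose that $x$ and $y = x + wh$ are strict contractions on $H$, and let $X = x \otimes 1 + h \otimes N_w$. If $w > 0$ then $\| X \| \leq 1$ if and only if $\tanh \rho(x,y) \leq w$. If $w = 0$ then $\| X \| \leq 1$ if and only if $\| (1-xx^*)^{-\frac12} \, h \, (1-x^*x)^{-\frac12} \| \leq 1$.
\end{lemma}

\begin{proof}
Write $x$ also for $x \otimes 1$. The operator $1 - x^*X$ is triangular with diagonal entries $1 - x^*y$ and $1-x^*x$, so is invertible. For $Y = T_{-x}(X)$ we have the usual identity $1 - Y^*Y = C^*(1-X^*X)C$, with $C = (1-x^*X)^{-1}(1-x^*x)^{\frac12}$. Hence $X$ is a contraction exactly when $Y$ is. Now $Y = g(N_w) = g[w] \otimes N_w$ for $g(z) = T_{-x}(x+zh)$. So $\| Y \| = \| g[w] \|$, which gives both assertions.
\end{proof}

\section{Gleason parts of representations} \label{gp}

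In this section $A$ is arbitrary. Let $\Phi : A \to B(H)$ be a representation. A {\em $\Phi$-derivation} is a linear map $\delta : A \to B(H)$ with $\delta(ab) = \Phi(a) \delta(b) + \delta(a) \Phi(b)$. Let $E_\Phi$ be the space of those for which
$$\| \delta \|_\Phi = \sup \| (1-\Phi_n(a)\Phi_n(a)^*)^{-\frac12} \, \delta_n(a) \, (1-\Phi_n(a)^*\Phi_n(a))^{-\frac12} \|$$
is finite, the supremum being over the same $n$ and $a$ as in (\ref{dist}). This formula embeds $E_\Phi$ in a product of the spaces $B(H^n)$. It therefore makes $E_\Phi$ an operator space, with
\begin{equation} \label{ampl}
M_k(E_\Phi) = E_{\Phi^{(k)}} \quad \text{isometrically}.
\end{equation}
Clearly $\| \delta \|_{\rm cb} \leq \| \delta \|_\Phi$, and the closed unit ball of $E_\Phi$ is compact in the topology of pointwise weak operator convergence. So $E_\Phi$ is a dual Banach space by the Dixmier--Ng theorem \cite{Ng}.

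It is convenient to treat derivations and pairs of representations together.

\begin{definition}
Let $0 \leq w < 1$. A {\em $w$-chord} on $H$ is a pair $(\Phi,\delta)$ of linear maps $A \to B(H)$ such that
$$J = \Phi \otimes 1 + \delta \otimes N_w$$
is a representation on $H \otimes F_w$. We call $J$ the {\em representation of the chord}.
\end{definition}

In the basis $\{ f_w, 1 \}$ we have
\begin{equation} \label{Jmat}
J = \begin{bmatrix} \Phi + w \delta & \sqrt{1-w^2} \, \delta \\ 0 & \Phi \end{bmatrix},
\end{equation}
so that $\Phi$ and $\Phi + w\delta$ are representations. If $w > 0$ then the matrix (\ref{Jmat}) is similar to its diagonal. Thus Lemma \ref{pick}, applied to the strict contractions in $M_n(A)$, gives:

\begin{lemma} \label{chord}
Let $\Phi$ be a representation.
\begin{itemize}
\item [{\rm (1)}] $(\Phi,\delta)$ is a $0$-chord if and only if $\delta \in E_\Phi$ and $\| \delta \|_\Phi \leq 1$.
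\item [{\rm (2)}] For $w > 0$, $(\Phi,\delta)$ is a $w$-chord if and only if $\Psi = \Phi + w\delta$ is a representation with $\tanh d(\Phi,\Psi) \leq w$.
\end{itemize}
\end{lemma}

A map into the set of representations on $H$ is called {\em holomorphic} if it is holomorphic as a map into the Banach space $CB(A,B(H))$. A {\em disk} is such a map $\theta$ defined on $\Ddb$. For this it suffices that $z \mapsto \theta(z)(a)$ be holomorphic for each $a$, since the Taylor coefficients are then complete contractions. Multiplication by these functions is a representation on $H \otimes H^2$. Its compression to the coinvariant subspace $H \otimes K_u$ is a representation, written $\theta(S_u)$. Taking $u = zb_w$ we see that $(\theta(0),\theta[w])$ is a $w$-chord, {\em the $w$-chord of $\theta$}. In particular, after a rotation, Lemma \ref{chord} shows that a disk lies in a single part.

We now compare our parts with those of \cite{BL}. A $D$-character is regarded as a representation by means of a unital inclusion $D \subset B(H)$.

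\begin{proposition} \label{harn}
If $d = d(\Phi,\Psi) < \infty$ then ${\rm Re} \, \Psi_n(a) \leq e^{2d} \, {\rm Re} \, \Phi_n(a)$ whenever $a \in M_n(A)$ and ${\rm Re} \, a \geq 0$. If $\Phi$ and $\Psi$ are $D$-characters then $\tanh d(\Phi,\Psi) = \| \Phi_{|{\rm Ker} \, \Psi} \|$.
\end{proposition}

\begin{proof}
We may assume that ${\rm Re} \, a$ is invertible, so that $c = (a-1)(a+1)^{-1}$ is a strict contraction in $M_n(A)$. For $\xi \neq 0$, the function $g(x) = \langle (1+x)(1-x)^{-1} \xi, \xi \rangle$ maps the open unit ball of $B(H^n)$ holomorphically into the right half plane. Hence $g(\Phi_n(c)) = \langle \Phi_n(a) \xi, \xi \rangle$ and $g(\Psi_n(c)) = \langle \Psi_n(a) \xi, \xi \rangle$ are within hyperbolic distance $d$ in the half plane. So the ratio of their real parts is at most $e^{2d}$.

Suppose that $\Phi, \Psi$ are $D$-characters, that $a \in M_n(A)$ with $\| a \| < 1$, and that $x = \Psi_n(a) \in M_n(D)$. Then $a' = T_{-x}(a)$ is a strict contraction in $M_n({\rm Ker} \, \Psi)$, and $\Phi_n(a') = T_{-x}(\Phi_n(a))$. It follows that $\tanh d(\Phi,\Psi) = \| \Phi_{|{\rm Ker} \, \Psi} \|_{\rm cb}$. This equals $\| \Phi_{|{\rm Ker} \, \Psi} \|$ by Remark (a) after \cite[Theorem 5.3]{BL}.
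\end{proof}

{\bf Remark.} Gleason equivalence of $D$-characters in \cite{BL} means that $\| \Phi_{|{\rm Ker} \, \Psi} \| < 1$, so it agrees with ours. By the proposition it implies the Harnack inequalities, item (6) of \cite[Theorem 5.3]{BL}. It is shown there that (6) yields mutually dominating representing measures, item (5), and that (5) implies Gleason equivalence. So all six items of that theorem are equivalent, as was asked in \cite{BL}.

\section{The Parrott property and representing measures} \label{par}

\begin{definition}
We say that $A$ has the {\em Parrott property} if, whenever
$$\begin{bmatrix} \Lambda_{11} & \Lambda_{12} \\ 0 & \Lambda_{22} \end{bmatrix} \quad \text{and} \quad \begin{bmatrix} \Lambda_{22} & \Lambda_{23} \\ 0 & \Lambda_{33} \end{bmatrix}$$
are representations of $A$ on $H_1 \oplus H_2$ and $H_2 \oplus H_3$, there is a linear map $\Lambda_{13} : A \to B(H_3,H_1)$ for which
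$$\begin{bmatrix} \Lambda_{11} & \Lambda_{12} & \Lambda_{13} \\ 0 & \Lambda_{22} & \Lambda_{23} \\ 0 & 0 & \Lambda_{33} \end{bmatrix}$$
is a representation. We refer to this as {\em gluing along $H_2$}.
\end{definition}

For the disk algebra this is a case of Parrott's theorem \cite{Pa}. Evidently $A$ has the Parrott property if and only if $A^*$ does. The property also passes to universal unital free products, since one may glue on each factor separately.

We will say that $A$ satisfies (U) if any two representing measures of any one representation agree on $A^*A$. This is so if $A$ is {\em semi-Dirichlet}, that is, if $A^*A \subset [A + A^*]$. Dirichlet algebras and unital tensor algebras are examples \cite{DK}. It is also so if $A$ is {\em logmodular}, that is, if $\{ a^*a : a \in A^{-1} \}$ is dense in $B_+$. Indeed every representation of a logmodular algebra has only one representing measure \cite[Theorem 4.4]{BLI}. Examples are $H^\infty(\Ddb)$ and, by Arveson's factorization theorem \cite{Arv}, the finite maximal subdiagonal algebras.

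A {\em Shilov module} is an $A$-invariant subspace of a $*$-representation of $B$. By the theorems of Arveson and Stinespring, every representation $\Phi$ on $H$ is the compression of a Shilov module to a coinvariant subspace. Under (U) the submodule $[AH]$ depends only on $\Phi$, up to a unitary module map fixing $H$. This is because the numbers $\langle a\xi, b\eta \rangle$, for $\xi,\eta \in H$, are determined by a representing measure on $A^*A$.

\begin{lemma} \label{split}
Suppose that $A$ satisfies {\rm (U)} and that $H$ is a coinvariant subspace of a Shilov module $M$. Then $R = M \ominus [AH]$ is a submodule.
\end{lemma}

\begin{proof}
Since $[AH] \ominus H$ is a submodule, the compression to $H \oplus R$ is a representation. It is a direct sum, because $AH \perp R$ and $AR \subset M \ominus H$. So it has a block diagonal representing measure. Another representing measure is the compression of the ambient $*$-representation. By (U) we get $\langle a\xi, b\eta \rangle = 0$ for $a,b \in A$, $\xi \in H$ and $\eta \in R$.
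\end{proof}

\begin{theorem} \label{uniq}
If $A$ satisfies {\rm (U)} then $A$ has the Parrott property. In particular this holds for logmodular and for semi-Dirichlet algebras.

Conversely, suppose that $A$ approximates in modulus, in the sense that the sums $\sum_i a_i^* a_i$, and also the sums $\sum_i a_i a_i^*$, with $a_i \in A$, are dense in $B_+$. If $A$ has the Parrott property then every representation of $A$ has a unique representing measure.
\end{theorem}

\begin{proof}
Realize the two given representations on coinvariant subspaces $H_1 \oplus H_2 \subset M'$ and $H_2 \oplus H_3 \subset M''$ of Shilov modules. Then $H_2$ is coinvariant both in $M'$ and in the Shilov module $M'' \ominus H_3$. By Lemma \ref{split} there are orthogonal module decompositions
$$M' = Q \oplus R', \qquad M'' \ominus H_3 = Q \oplus R'',$$
with the same module $Q = [AH_2]$. The quotient of $M'' \oplus R'$ by $R''$ is a module on the Hilbert space $M' \oplus H_3$. It has $M'$ as a submodule, and its compression to $H_2 \oplus H_3$ is the second of the given representations. Dividing further by $M' \ominus (H_1 \oplus H_2)$ gives the required representation.

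For the converse let $\mu_1, \mu_2$ be representing measures for $\Phi$, with Stinespring representations $\pi_1, \pi_2$ on spaces containing $H$. Glue along $H$ the restriction of $\pi_1$ to $[\pi_1(A)H]$ and the compression of $\pi_2$ to $[\pi_2(A)^*H]$. Call the result $\Lambda$, and let $\mu$ be the compression to $H$ of a representing measure for $\Lambda$. By the Kadison--Schwarz inequality,
$$\mu(a^*a) \geq P_H \Lambda(a)^* \Lambda(a)_{|H} = \mu_1(a^*a), \qquad \mu(aa^*) \geq P_H \Lambda(a) \Lambda(a)^*_{|H} = \mu_2(aa^*) .$$
So $\mu - \mu_1$ and $\mu - \mu_2$ are positive maps vanishing at $1$. Hence $\mu_1 = \mu = \mu_2$.
\end{proof}

\section{Radial disks} \label{rad}

Throughout this section $A$ has the Parrott property.

\begin{lemma} \label{interp}
Every $w$-chord is the $w$-chord of a disk.
\end{lemma}

\begin{proof}
Consider finite sums $p = \sum_j g_j \gamma_j$, with $g_j \in H^\infty$ and $\gamma_j : A \to B(H)$ linear, and write $p(S_u) = \sum_j \gamma_j \otimes g_j(S_u)$. Suppose that $u(0) = 0$ and that $p(S_u)$ is a representation. The map $p(S_{zu})$ is upper triangular for the decomposition
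$$K_{zu} = \Cdb u \oplus (K_u \ominus \Cdb 1) \oplus \Cdb 1 .$$
The first two summands add up to $zK_u$, and the last two to $K_u$. So both $2 \times 2$ corners are copies of $p(S_u)$, and we may change the $1$-$3$ entry so as to get a representation. Since $u(S_{zu})$ is the rank one operator $u \, 1^*$, the new map is $q(S_{zu})$ with $q = p + u\gamma$ for some linear $\gamma$. Also $q(S_u) = p(S_u)$.

Given a $w$-chord $(\Phi,\delta)$, start with $p = \Phi + z\delta$ and $u = zb_w$, and iterate. We obtain representations on the spaces $H \otimes K_{z^n b_w}$, which increase to $H \otimes H^2$. The adjoints of the representing operators extend one another and commute with $1 \otimes S^*$. In the limit we have a representation on $H \otimes H^2$ which commutes with the shift, and so consists of multiplications by holomorphic functions. Evaluation at a point of $\Ddb$ is compression to a coinvariant subspace, so these functions define a disk. Its $w$-chord is $(\Phi,\delta)$.
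\end{proof}

This disk is usually far from unique. To select one we enlarge the chord until there is no freedom left.

A closed subspace $L$ is {\em invariant for the chord} $(\Phi,\delta)$ if it reduces $\Phi(A)$ and is invariant under $\delta(A)$. In this case the restriction of the chord to $L$ and its compression to $L^\perp$ are chords. We call $(\Phi,\delta)$ an {\em extension} of the first and a {\em coextension} of the second. A chord on $H$ is {\em saturated} if $H$ is invariant for each of its coextensions.

There is a duality here. For a map $\gamma$ on $A$ define $\gamma^*$ on $A^*$ by $\gamma^*(a^*) = \gamma(a)^*$. Since $N_w^*$ is unitarily equivalent to $N_w$, if $(\Phi,\delta)$ is a $w$-chord for $A$ then $(\Phi^*,\delta^*)$ is one for $A^*$. This interchanges extensions and coextensions, and corresponds to $\theta(z) \mapsto \theta(\bar z)^*$ on disks. A chord is {\em cosaturated} if its dual is saturated.

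\begin{lemma} \label{glue}
Suppose that a $w$-chord on $H$ has a coextension on $H' \oplus H$ and an extension on $H \oplus H''$. Then there is a $w$-chord on $H' \oplus H \oplus H''$ which is an extension of the former and a coextension of the latter.
\end{lemma}

\begin{proof}
The data form a diagonal $3 \times 3$ matrix $\Phi' \oplus \Phi \oplus \Phi''$, and an upper triangular matrix $\Delta$ whose $1$-$3$ entry $\gamma$ is missing. We need $(\Phi' \oplus \Phi \oplus \Phi'') \otimes 1 + \Delta \otimes N_w$ to be a representation. This map is upper triangular with respect to
$$H_1 = H' \otimes f_w, \qquad H_2 = (H' \otimes 1) \oplus (H \otimes F_w) \oplus (H'' \otimes b_w), \qquad H_3 = H'' \otimes e_w ,$$
and its $1$-$3$ entry is $\gamma$, which appears nowhere else. Its two $2 \times 2$ corners are $J' \oplus \Phi''$ and $\Phi' \oplus J''$, where $J'$ and $J''$ are the representations of the two given chords. Now glue along $H_2$.
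\end{proof}

Let $J$ be the representation of a $w$-chord on $H$. A {\em row} for the chord is a linear map $\epsilon : A \to B(H,G)$ such that, for some representation $\nu$ on $G$,
$$\begin{bmatrix} \nu & \epsilon \otimes e_w^* \\ 0 & J \end{bmatrix}$$
is a representation on $G \oplus (H \otimes F_w)$. Rows are contractive.

\begin{lemma} \label{sat}
A chord is saturated if and only if all its rows are zero. Every chord has a saturated coextension and a cosaturated extension.
\end{lemma}

\begin{proof}
If $\epsilon$ is a row for $(\Phi,\delta)$ then $\left( \nu \oplus \Phi, \left[ \begin{smallmatrix} 0 & \epsilon \\ 0 & \delta \end{smallmatrix} \right] \right)$ is a coextension, since its representation is the direct sum of $\nu$ and the matrix displayed above. Conversely, given a coextension $\left( \Phi' \oplus \Phi, \left[ \begin{smallmatrix} \delta' & \alpha \\ 0 & \delta \end{smallmatrix} \right] \right)$ on $H' \oplus H$, restrict its representation to the invariant subspace $(H' \otimes f_w) \oplus (H \otimes F_w)$. This shows that $\alpha$ is a row, and proves the first assertion.

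For the second we use the exhaustion argument of \cite{Ag,DM}. A chain of coextensions has a direct limit, since the adjoints of the operators involved extend one another. Fix $a \in A$ and $\xi \in H$. The number $\| \delta(a) \xi \|$ is at most $2 \| a \| \| \xi \|$, and does not decrease on passing to a coextension. Choose successive coextensions, the $n$th of which brings this number within $1/n$ of its supremum over all coextensions of the preceding one. In the direct limit no further coextension can increase it. By transfinite induction we arrange this for all $(a,\xi) \in A \times H$ at once. Do the same for the new Hilbert space, repeat countably many times, and take the direct limit. In any coextension of the resulting chord, the corner $\alpha(a)$ vanishes on a dense subspace. So that chord is saturated. The last assertion follows by duality.
\end{proof}

\begin{lemma} \label{inv}
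Let $\Theta$ be a disk, and let $L$ be invariant for the $w$-chord of $\Theta$. If the restriction of this chord to $L$ is saturated, then $L$ is invariant under every $\Theta(z)$. In particular, a saturated $w$-chord is the $w$-chord of exactly one disk.
\end{lemma}

\begin{proof}
Let $c(z) = P_{L^\perp} \Theta(z)_{|L}$. By hypothesis $c$ is divisible by $zb_w$. Suppose that $c \neq 0$, and let $n \geq 1$ be largest such that $u = zb_w^n$ divides $c$. Then $\epsilon = (c/u)(w)$ is nonzero. The corner of $\Theta(S_{ub_w})$ from $L \otimes K_{ub_w}$ to $L^\perp \otimes K_{ub_w}$ is $\epsilon \otimes (ue_w) e_w^*$. The vector $ue_w$ is an eigenvector of $S_{ub_w}$. It lies in $K_{ub_w} \ominus F_w$, which is invariant under $S_{ub_w}$ and orthogonal to $e_w$. It follows that
$$M = (L^\perp \otimes ue_w) \oplus (L \otimes K_{ub_w}) \qquad \text{and} \qquad M_0 = L \otimes (K_{ub_w} \ominus F_w)$$
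are invariant under $\Theta(S_{ub_w})$. The compression to $M \ominus M_0 = (L^\perp \otimes ue_w) \oplus (L \otimes F_w)$ exhibits $\epsilon$ as a row for the restricted chord. This contradicts Lemma \ref{sat}.

If $\Theta_1$ and $\Theta_2$ have the same saturated $w$-chord, apply this to $\Theta_1 \oplus \Theta_2$ and $L = \{ (\xi,\xi) \}$ to get $\Theta_1 = \Theta_2$. Existence is Lemma \ref{interp}.
\end{proof}

The next lemma is what links tangent vectors at a point to the other points of its part.

\begin{lemma} \label{trans}
Let $\Theta$ be a disk on $H$. If the $v$-chord of $\Theta$ is saturated for one $v \in [0,1)$, then the $w$-chord of $\Theta$ is saturated for every $w \in [0,1)$.
\end{lemma}

\begin{proof}
Let $w \neq v$, and let $\epsilon$ be a row for the $w$-chord, with associated representation $\nu$ on $G$. Put $u = zb_vb_w$, so that
$$K_u = b_vF_w \oplus \Cdb e_v = b_wF_v \oplus \Cdb e_w .$$
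The subspaces $H \otimes b_vF_w$ and $H \otimes b_wF_v$ are invariant under $\Theta(S_u)$. They carry copies of the representations of the $w$-chord and the $v$-chord respectively. Gluing along the first of them, we obtain a representation
$$\Lambda = \begin{bmatrix} \nu & \eta \\ 0 & \Theta(S_u) \end{bmatrix}, \qquad \eta(a)(\xi \otimes b_v g) = \langle g, e_w \rangle \, \epsilon(a) \xi \quad \text{for } g \in F_w .$$
In particular $\eta$ vanishes on $H \otimes b_vb_w$. So on $H \otimes b_wF_v$ it has the form $\epsilon' \otimes (b_we_v)^*$. Restricting $\Lambda$ to $G \oplus (H \otimes b_wF_v)$ shows that $\epsilon'$ is a row for the $v$-chord, whence $\epsilon' = 0$. Therefore $\eta = \epsilon_1 \otimes e_w^*$ for some $\epsilon_1$, and
$$\epsilon = \langle b_v e_w, e_w \rangle \, \epsilon_1 = b_v(w) \, \epsilon_1 .$$
Since $e_w \in F_w$, the subspace $G \oplus (H \otimes F_w)$ is coinvariant for $\Lambda$. Compressing to it, we see that $\epsilon_1 = \epsilon/b_v(w)$ is again a row for the $w$-chord. Hence so is $\epsilon/b_v(w)^n$ for every $n$. But $0 < |b_v(w)| < 1$ and rows are contractive, so $\epsilon = 0$.
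\end{proof}

\begin{theorem} \label{radial}
Let $(\Phi,\delta)$ be a $w$-chord on $H$. Let $\Theta'$ be the disk of a saturated coextension, and set $\theta(z) = P_H \Theta'(z)_{|H}$. Then:
\begin{itemize}
\item [{\rm (1)}] $\theta$ is a disk with $w$-chord $(\Phi,\delta)$, and does not depend on the saturated coextension chosen. We call it the {\em radial disk} of the chord.
\item [{\rm (2)}] For every $v \in [0,1)$, $\theta$ is the radial disk of its own $v$-chord.
\item [{\rm (3)}] If $L$ is invariant for $(\Phi,\delta)$ then $L$ is invariant under every $\theta(z)$, and $\theta_{|L}$ is the radial disk of the restricted chord.
\item [{\rm (4)}] If $w = 0$ and $\lambda \in \Ddb$, then the radial disk of $(\Phi,\lambda\delta)$ is $z \mapsto \theta(\lambda z)$.
\end{itemize}
\end{theorem}

\begin{proof}
(1) \ Let the saturated coextension act on $H' \oplus H$. Fix also a cosaturated extension on $H \oplus H''$. By the dual of Lemma \ref{inv} it has a unique disk $\Theta''$. Combine the two chords by Lemma \ref{glue}, and use Lemma \ref{interp} to find a disk $\Theta$ on $H' \oplus H \oplus H''$ with the combined chord. By Lemma \ref{inv}, $H' \oplus H$ is invariant under $\Theta$, and the restriction must be $\Theta'$. Dually $H \oplus H''$ is coinvariant, and the compression is $\Theta''$. Thus $H'$ is invariant under $\Theta'$, so that $\theta$ is a disk, and it has the stated chord. Moreover
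$$\theta = P_H \Theta_{|H} = P_H \Theta''_{|H} ,$$
and the right side does not involve the coextension.

(2) \ The space $H'$ reduces $\Theta'(0)$ and is invariant under $\Theta'$. So the $v$-chord of $\Theta'$ is a coextension of the $v$-chord of $\theta$. It is saturated by Lemma \ref{trans}.

(3) \ Take a saturated coextension, on $L' \oplus L$, of the restricted chord. Combining it with $(\Phi,\delta)$ by Lemma \ref{glue} gives a coextension of $(\Phi,\delta)$ on $L' \oplus H$, for which $L' \oplus L$ is invariant. Take a saturated coextension of this on $G \oplus L' \oplus H$. By (1) we may use it to compute $\theta$. Its restriction to the invariant subspace $G \oplus L' \oplus L$ is a coextension of the saturated chord on $L' \oplus L$. So $L' \oplus L$ is still invariant. By Lemma \ref{inv}, $L' \oplus L$ is invariant under the disk on $G \oplus L' \oplus H$, and the restriction is the disk of the saturated chord we started with. Compressing to $H$ gives (3).

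(4) \ Write $(\Psi,\Delta)$ for the saturated coextension, acting on $K \supset H$. Let $\hat\Theta(z)$ be multiplication by $\zeta \mapsto \Theta'(z\zeta)$ on $K \otimes H^2$. This is a disk with $0$-chord $(\Psi \otimes 1, \Delta \otimes S)$. For each $n$, the subspace $(K \otimes \zeta^{n+1} \otimes f_0) \oplus (K \otimes \zeta^n \otimes e_0)$ is invariant under the representation of that chord, and carries a copy of the representation of $(\Psi,\Delta)$. So any row restricts on $K \otimes \zeta^n$ to a row for $(\Psi,\Delta)$. Hence $(\Psi \otimes 1, \Delta \otimes S)$ is saturated. If $k$ is a unit vector with $S^*k = \bar\lambda k$, then this chord is a coextension of its compression to $H \otimes k$, which is $(\Phi,\lambda\delta)$. The compression of $\hat\Theta(z)$ to $H \otimes k$ is $\theta(\lambda z)$.
\end{proof}

\section{The embedding theorem and its converse} \label{emb}

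We write $U(E)$ for the open unit ball of $E$. Let $E, F$ be operator spaces. A family of maps $g : U(M_n(E)) \to M_n(F)$, $n \in \Ndb$, is said to {\em respect intertwinings} if $sx = ys$ implies $s \, g(x) = g(y) s$ for rectangular scalar matrices $s$. The following is a basic fact of noncommutative function theory \cite{KVV}, whose short proof we recall.

\begin{lemma} \label{nc}
A uniformly bounded family which respects intertwinings consists of holomorphic maps.
\end{lemma}

\begin{proof}
Such a family respects direct sums and scalar similarities. Hence
$$g \left( \begin{bmatrix} x & c(x-y) \\ 0 & y \end{bmatrix} \right) = \begin{bmatrix} g(x) & c(g(x)-g(y)) \\ 0 & g(y) \end{bmatrix}$$
for every scalar $c$ such that the argument lies in the ball. Boundedness now shows that $g$ is locally Lipschitz. Taking $x = y + \lambda h$ and $c = 1/\lambda$, with $h$ small, continuity shows that $(g(y+\lambda h) - g(y))/\lambda$ converges as $\lambda \to 0$. A bounded map with complex directional derivatives is holomorphic.
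\end{proof}

A bounded domain in a complex Banach space is {\em symmetric} if each point is an isolated fixed point of a biholomorphic involution. We will use three known results. Every bounded symmetric domain is biholomorphic to the open unit ball of a Banach space, and its automorphism group is transitive \cite{Ka}. An operator space $E$ is completely isometric to a TRO if $U(M_n(E))$ is symmetric for all $n$ \cite{NR}. A TRO which is a dual Banach space is completely isometric to a $W^*$-TRO \cite{Ze,EOR}.

\begin{theorem}[Embedding theorem] \label{main}
Let $A$ be a unital operator algebra. The following are equivalent:
\begin{enumerate}
\item [{\rm (1)}] $A$ has the Parrott property.
\item [{\rm (2)}] For every representation $\Phi$, the space $E_\Phi$ is completely isometric to a $W^*$-TRO, and there is a holomorphic bijection $\exp_\Phi$ from $U(E_\Phi)$ onto the Gleason part of $\Phi$, with $\exp_\Phi(0) = \Phi$ and $\exp_\Phi'(0) x = x$, such that
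$$d(\exp_\Phi(x), \exp_\Phi(y)) = \rho(x,y), \qquad x,y \in U(E_\Phi) .$$
\item [{\rm (3)}] Every Gleason part is the image of a bounded symmetric domain (possibly a point) under a holomorphic bijection carrying the Carath\'eodory distance to $d$.
\item [{\rm (4)}] Whenever $\tanh d(\Phi,\Psi) \leq w$ and $0 < w < 1$, there is a disk $\theta$ with $\theta(0) = \Phi$ and $\theta(w) = \Psi$.
\end{enumerate}
These conditions hold if $A$ is logmodular or semi-Dirichlet. If $A$ approximates in modulus, they hold if and only if every representation of $A$ has a unique representing measure.
\end{theorem}

\begin{proof}
The last two statements follow from the equivalence and Theorem \ref{uniq}.

(1) $\Rightarrow$ (2) \ For $\| x \|_\Phi \leq 1$ let $\theta_x$ be the radial disk of the $0$-chord $(\Phi,x)$. For $x \in U(E_\Phi)$ define
$$\exp_\Phi(x) = \theta_{x/w}(w), \qquad \text{where } 0 < w < 1 \text{ and } \| x \|_\Phi \leq w .$$
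By Theorem \ref{radial} (4) this does not depend on $w$, and $\exp_\Phi(zx) = \theta_x(z)$ for $z \in \Ddb$ and $\| x \|_\Phi \leq 1$.

Fix $w \in (0,1)$. By Theorem \ref{radial} (1) and (2), the radial disks with $\theta(0) = \Phi$ correspond bijectively to the $0$-chords with first entry $\Phi$, and also to the $w$-chords with first entry $\Phi$. By Lemma \ref{chord} this says that $\exp_\Phi$ maps $\{ x : \| x \|_\Phi \leq w \}$ bijectively onto $\{ \Psi : \tanh d(\Phi,\Psi) \leq w \}$. As $w$ is arbitrary, $\exp_\Phi$ is a bijection onto the part, and
\begin{equation} \label{radist}
d(\Phi, \exp_\Phi(x)) = \tanh^{-1} \| x \|_\Phi .
\end{equation}

Using (\ref{ampl}), we also write $\exp_\Phi$ for the map $\exp_{\Phi^{(n)}}$ on $U(M_n(E_\Phi))$. We claim that for $x \in U(M_n(E_\Phi))$, $y \in U(M_m(E_\Phi))$ and a scalar $m \times n$ matrix $s$,
\begin{equation} \label{intw}
sx = ys \quad \Longleftrightarrow \quad s \exp_\Phi(x) = \exp_\Phi(y) s .
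\end{equation}
First, $\exp_\Phi(x \oplus y) = \exp_\Phi(x) \oplus \exp_\Phi(y)$ by Theorem \ref{radial} (3). The graph $L \subset H^n \oplus H^m$ of $s$ reduces $\Phi^{(n+m)}$. Let $\theta = \theta_{(x \oplus y)/w}$, for $w$ close to $1$. The left side of (\ref{intw}) says that $L$ is invariant for the $0$-chord of $\theta$, and the right side that $L$ is invariant for its $w$-chord. By Theorem \ref{radial} (2) and (3), each is equivalent to invariance of $L$ under $\theta$. This proves the claim. By Lemma \ref{nc}, $\exp_\Phi$ is holomorphic. Also $\exp_\Phi'(0)x = \theta_x'(0) = x$ for $\| x \|_\Phi \leq 1$.

Now let $x \in U(E_\Phi)$ and $\Psi = \exp_\Phi(x)$. Then $\Phi^{(n)}$ and $\Psi^{(n)}$ have the same part, so $g = \exp_\Psi^{-1} \circ \exp_\Phi$ is a bijection of $U(M_n(E_\Phi))$ onto $U(M_n(E_\Psi))$ for each $n$. By (\ref{intw}), both $g$ and $g^{-1}$ respect intertwinings. So $g$ is biholomorphic, and $g(x) = 0$. Hence $y \mapsto g^{-1}(-g(y))$ is a biholomorphic involution of $U(E_\Phi)$ whose only fixed point is $x$. Thus $U(E_\Phi)$ is symmetric. Applying this to $\Phi^{(n)}$ we see that every $U(M_n(E_\Phi))$ is symmetric. Since $E_\Phi$ is a dual space, the results quoted above show that it is completely isometric to a $W^*$-TRO. Finally, $g$ preserves the Carath\'eodory distance, so by (\ref{radist}) for $\Psi$ we have
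$$\rho(x,y) = \tanh^{-1} \| g(y) \|_\Psi = d(\Psi, \exp_\Phi(y)) .$$

(2) $\Rightarrow$ (3) \ The open unit ball of a TRO is symmetric.

(3) $\Rightarrow$ (4) \ We may take the bijection to be $\varphi : U(E) \to {\mathcal P}$, where $E$ is a Banach space, ${\mathcal P}$ is the part of $\Phi$, and $\varphi(0) = \Phi$. Then $\Psi = \varphi(x)$ with $\| x \| \leq w$, and we let $\theta(z) = \varphi(zx/w)$.

(4) $\Rightarrow$ (1) \ Consider two representations to be glued, and put $H = H_1 \oplus H_2 \oplus H_3$. Let $\Sigma = \Lambda_{11} \oplus \Lambda_{22} \oplus \Lambda_{33}$, and let $\alpha$ and $\beta$ be $\Lambda_{12}$ and $\Lambda_{23}$, viewed as maps into $B(H)$. Fix $w \in (0,1)$. We have $N_w = f_w e_w^*$ and $N_w - w = b_w 1^*$. So
$$\Sigma \otimes 1 + \alpha \otimes (N_w - w) + \beta \otimes N_w$$
is a direct sum of four representations. These are the two given ones, on $(H_1 \otimes b_w) \oplus (H_2 \otimes 1)$ and $(H_2 \otimes f_w) \oplus (H_3 \otimes e_w)$, together with $\Lambda_{11}$ and $\Lambda_{33}$. Thus $(\Sigma - w\alpha, \alpha + \beta)$ is a $w$-chord. By Lemma \ref{chord} and (4) there is a disk $\theta = [\theta_{ij}]$ with
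$$\theta(0) = \Sigma - w\alpha, \qquad \theta(w) = \Sigma + w\beta .$$

Let $V = {\rm diag}(zb_w, z, 1)$ and $\sigma = V^{-1} \theta V$. The entries of $\sigma$ above the diagonal are $\theta_{12}/b_w$, $\theta_{23}/z$ and $\theta_{13}/(zb_w)$, and their singularities are removable. So $\sigma$ is a holomorphic family of unital homomorphisms. Since $V$ is unitary on the circle, the maximum principle shows that $\sigma$ is a disk. The representation $\sigma(0)$ is upper triangular, with diagonal $\Sigma$ and $1$-$2$ entry $\Lambda_{12}$. Since $\sigma_{23}(w) = \Lambda_{23}$, the Schwarz lemma gives $\| \sigma_{23}(0) - \Lambda_{23} \| \leq 2w$.

Let $w \to 0$ along a net for which $\sigma_{13}(0)$ converges pointwise in the weak operator topology. The other entries of $\sigma(0)$ converge in norm, and no product of two $1$-$3$ entries occurs when triangular matrices are multiplied. So the limit is multiplicative. It is also completely contractive, and is the required completion.
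\end{proof}

\begin{corollary} \label{cons}
Suppose that $A$ has the Parrott property, and let $\Phi$ be a representation on $H$.
\begin{itemize}
\item [{\rm (1)}] The part of $\Phi$ is a single point if and only if $E_\Phi = (0)$. If $E_\Phi$ is finite dimensional, the part is a product of open unit balls of spaces of rectangular matrices.
\item [{\rm (2)}] If $A$ is commutative and $H = \Cdb$, the part is a point or a disk.
\item [{\rm (3)}] If $\Phi$ is a $D$-character and $D$ is a von Neumann algebra on $H$, then the $D$-valued elements of $E_\Phi$ form a sub-TRO. Its open unit ball is mapped by $\exp_\Phi$ onto the Gleason part of $\Phi$ in the sense of {\rm \cite{BL}}.
\end{itemize}
\end{corollary}

\begin{proof}
(1) \ A finite dimensional TRO is a direct sum of spaces of rectangular matrices.

(2) \ Glue the representations of two $0$-chords $(\Phi,\delta)$ and $(\Phi,\delta')$. The new entry satisfies $\Lambda_{13}(ab) = \delta(a) \delta'(b)$ for $a,b \in {\rm Ker} \, \Phi$. This is symmetric in $a$ and $b$, so $\delta$ and $\delta'$ are linearly dependent. Hence $\dim E_\Phi \leq 1$.

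(3) \ Conjugation by a unitary in $D'$ fixes $\Phi$. It is therefore a surjective complete isometry of $E_\Phi$, hence a ternary automorphism, and it commutes with the construction of $\exp_\Phi$. So the $D$-valued $x$ form a sub-TRO, and $\exp_\Phi(x)$ is $D$-valued if and only if $x$ is. Every $\Psi$ in the part agrees with $\Phi$ on $D$. Indeed the triangular representation (\ref{Jmat}) is a $*$-representation on $D$, which forces $\delta$ to vanish there. Now apply Proposition \ref{harn}.
\end{proof}

{\bf Remarks.} 1) \ Item (2) contains the embedding theorems of Wermer and Hoffman. We do not recover Lumer's refinement, which assumes uniqueness at just one character.

\medskip

2) \ Without commutativity even the parts of scalar characters need not be disks. They may be Hilbert balls, as for the noncommutative disk algebras, or polydisks, as for free products of copies of the disk algebra.

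\section{Application to logmodular and semi-Dirichlet algebras} \label{app}

Wermer's proof produces an inner function which serves as the coordinate on the part. We now find its counterpart for an arbitrary representation $\Phi$ on $H$ of an algebra satisfying (U). Let $Q = [AH]$ be the Shilov module determined by $\Phi$ as in Section \ref{par}, and let $Q_0$ be the submodule $Q \ominus H$. These play the roles of $H^2$ and $H^2_0$. Define
$$Z_\Phi = \{ t \in B(Q_0,Q) : t \text{ and } t^* \text{ are both } A\text{-module maps} \} .$$
This is plainly a $W^*$-TRO, and $Z_{\Phi^{(n)}} = M_n(Z_\Phi)$. We extend each $t \in Z_\Phi$ to $Q$ by letting it vanish on $H$.

\begin{theorem} \label{form}
Suppose that $A$ satisfies {\rm (U)}. For $t \in Z_\Phi$ set $\delta_t(a) \xi = P_H \, t(a\xi)$. Then $t \mapsto \delta_t$ is a complete isometry of $Z_\Phi$ onto $E_\Phi$, and for $\| t \| < 1$ we have $\exp_\Phi(\delta_t) = \Phi^t$, where
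$$\Phi^t(a) \xi = P_H (1-t)^{-1} (a \xi), \qquad a \in A, \ \xi \in H .$$
Thus each member of the Gleason part of $\Phi$ equals $\Phi^t$ for a unique $t \in U(Z_\Phi)$, and $d(\Phi^s,\Phi^t) = \rho(s,t)$.
\end{theorem}

\begin{proof}
Let $\| t \| < 1$. The operator $P_H(1-t)^{-1}$ is the identity on $H$, and its kernel $(1-t)Q_0$ is a submodule. So $\Phi^t$ is a unital homomorphism. The operators $t^*$ and $tt^*$ commute with the action of $A$ on $Q$, and
$$(1-t)^{-1}(1-tt^*)(1-t^*)^{-1} = (1-t)^{-1} + t^*(1-t^*)^{-1}, \qquad P_H t^* = 0 .$$
Hence $\Phi^t(a) = W^* a W$, where $W = (1-tt^*)^{\frac12}(1-t^*)^{-1}_{|H}$. Taking $a = 1$ shows that $W$ is an isometry. So $\Phi^t$ is a representation. For $\| t \| \leq 1$, the map $z \mapsto \Phi^{zt}$ is a disk with $0$-chord $(\Phi,\delta_t)$. Thus $\| \delta_t \|_\Phi \leq \| t \|$, and each $\Phi^t$ lies in the part of $\Phi$. If $\delta_t = 0$ then $P_H t = 0$, so the module map $t^*$ vanishes on $H$, and $t = 0$.

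Conversely, let $\| \delta \|_\Phi \leq 1$. Realize $\left[ \begin{smallmatrix} \Phi & \delta \\ 0 & \Phi \end{smallmatrix} \right]$ on a coinvariant subspace $H_1 \oplus H_2$ of a Shilov module $M$, and put $M' = M \ominus H_2$. By Lemma \ref{split}, $[AH_2]$ is an orthogonal module summand of $M$. So $[AH_2] \ominus H_2$, a copy of $Q_0$, is such a summand of $M'$. By the same lemma so is $[AH_1]$, a copy of $Q$. The orthogonal projection from the first of these summands to the second is therefore a contraction $t \in Z_\Phi$. For $\xi \in H_2$ we have $\delta_t(a) \xi = P_{H_1}(a\xi) = \delta(a) \xi$. So $t \mapsto \delta_t$ is a surjective isometry. Replacing $\Phi$ by $\Phi^{(n)}$ shows that it is a complete isometry.

Identify $Z_\Phi$ with $E_\Phi$, and let $g(t) = \exp_\Phi^{-1}(\Phi^t)$. By the formula for $\Phi^t$ and (\ref{intw}), $g$ respects intertwinings. So it is a holomorphic self-map of $U(Z_\Phi)$ fixing $0$. Differentiating $\exp_\Phi(g(t)) = \Phi^t$ shows that $g'(0)$ is the identity. By Cartan's uniqueness theorem, $g(t) = t$.
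\end{proof}

We finish in the setting of \cite[Section 6]{BL}. There a normal state in the part of the trace is used to produce an invertible generator of $H^2_0$, which is shown to be unitary if the state is tracial. We need neither hypothesis, and we obtain the converse and the whole part.

\begin{corollary}
Let $A$ be a maximal subdiagonal subalgebra of a von Neumann algebra $M$ with faithful normal tracial state $\tau$. Suppose that $A \cap A^* = \Cdb 1$, and put $A_0 = A \cap {\rm Ker} \, \tau$. The Gleason part of the character $\tau_{|A}$ has more than one point if and only if $H^2(A) v = H^2_0(A)$ for a unitary $v \in A_0$. In that case the part consists of the characters $a \mapsto \tau(a (1-\lambda v^*)^{-1})$, for $\lambda \in \Ddb$.
\end{corollary}

\begin{proof}
Here $Q = H^2(A)$ and $Q_0 = H^2_0(A)$. If $v$ is as stated, then right multiplication by $v^*$ is a nonzero element of $Z_\tau$. Conversely let $0 \neq t \in Z_\tau$. For $a \in A_0$ we have $\langle tt^*1, a \rangle = \langle 1, a \, tt^*1 \rangle = 0$. So $tt^*1$ is a multiple of $1$, and the module map $tt^*$ is a scalar. Normalize so that $t^*$ is an isometry, and let $v = t^*1$. Then $\tau(avv^*) = \tau(a)$ for $a \in A$. As $A + A^*$ is weak* dense in $M$ we get $vv^* = 1$. So $v$ is a unitary in $M \cap H^2_0(A) = A_0$. The space $H^2_0(A) \ominus H^2(A)v$ is the kernel of $t$ on $Q_0$, so is a submodule. It is thus orthogonal to $A^*v$ as well as to $Av$, and hence is zero.

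So $t$ is unitary. By polarization $st^*$ is a scalar for every $s \in Z_\tau$, whence $Z_\tau = \Cdb t$. Finally $\langle t^n a, 1 \rangle = \tau(a v^{*n})$, and Theorem \ref{form} gives the formula.
\end{proof}

{\bf Remark.} We have considered only completely contractive representations. Dritschel, Jury and McCullough \cite{DJM} have recently shown that unital contractive homomorphisms of commutative logmodular algebras into $B(H)$ are completely contractive. Thus Theorems \ref{main} and \ref{form} apply to all such homomorphisms of $H^\infty(\Ddb)$. Whether contractive implies completely contractive for noncommutative logmodular algebras is left open in \cite{DJM}, and we do not settle it here.

\end{document}
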